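\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{expl}[defi]{Example}
\theoremstyle{plain}
\newtheorem{trm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{mtrm}{Main Theorem}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\textbf{\LARGE Gromov-Hausdorff Limits and\\[0.2cm]
Monotone Images of Compact Surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Dott's description of the Gromov-Hausdorff limits of
compact length surfaces with a given Euler characteristic. We show that these
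limits are exactly the monotone images of the surfaces, which reduces the problem
to cutting and pasting. The closed case is not assumed. The original statement
needs a correction in its notion of boundary, as the figure eight shows, and we
prove the corrected statement.
\end{abstract}

\section{Introduction}
A continuous surjection between compact metrizable spaces is \emph{monotone} if
its fibres are connected. Ferry and Okun used monotone maps to construct
Gromov-Hausdorff limits of Riemannian metrics on a fixed manifold \cite{FO95}. One
may ask whether every limit arises from such a map. For surfaces the answer is yes.
Here and below a \emph{surface} is compact and connected and may have boundary.

\begin{trm}\label{trm_mono}
Let $S$ be a surface. A compact length space $X$ is a Gromov-Hausdorff limit of
length spaces homeomorphic to $S$ if and only if there is a monotone map $S\to X$.
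\end{trm}

We use this to reprove the main theorem of Dott's paper \cite{Dot24b}. Its
statement requires some terminology.

A \emph{Peano space} is a locally connected metrizable continuum. A subset is
\emph{cyclicly connected} if any two of its points lie on a Jordan curve inside it.
The maximal cyclicly connected subsets with more than one point are the
\emph{maximal cyclic subsets}, or \emph{blocks} for short. Suppose that all blocks
are surfaces. Then a subcontinuum is \emph{admissible} if its intersection with
each block $T$ is empty, a point or a boundary circle of $T$.

\begin{defi}
Let $Y$ be a Peano space whose blocks are surfaces, all but finitely many of them
spheres or discs. A \emph{boundary system} of $Y$ is a finite, possibly empty,
family $\cC$ of disjoint admissible subcontinua which covers the boundary circles
of all blocks. If there is one, $Y$ is a \emph{generalized cactoid}.
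\end{defi}

A surface $S$ with $b$ boundary circles has \emph{connectivity number}
$c(S)=2-\chi(S)$ and \emph{reduced connectivity number} $\bar c(S)=c(S)-b$. We put
\[
c(Y,\cC)=|\cC|+\sum_{T\text{ block of }Y}\bar c(T).
\]
A \emph{2-point identification} is a quotient map $p$ which identifies two distinct
points $a,b$ and nothing else. It is \emph{metric} if the target has the quotient
metric
\begin{equation}\label{eq_quot}
d(p(y),p(y'))=\min\{d(y,y'),\ d(y,a)+d(b,y'),\ d(y,b)+d(a,y')\}.
\end{equation}
In a succession of 2-point identifications starting at $(Y,\cC)$, a step is a
\emph{boundary identification} if both of its points lie in the image of
$\bigcup\cC$ under the preceding steps.

\begin{mtrm}
For $c\in\mathbb N_0$ and a compact length space $X$ the following are equivalent:
\begin{itemize}
\item[1)] $X$ is a Gromov-Hausdorff limit of surfaces of connectivity number $c$
equipped with length metrics.
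\item[2)] There are $k,k_0\in\mathbb N_0$ and a geodesic generalized cactoid $Y$
with a boundary system $\cC$ such that
\begin{itemize}
\item[a)] $X$ arises from $Y$ by $k$ successive metric 2-point identifications, of
which $k_0$ are boundary identifications, and
\item[b)] $c(Y,\cC)\le c+k_0-2k$.
\end{itemize}
\end{itemize}
\end{mtrm}

This differs from the statement in \cite{Dot24b} in one respect. There $\cC$ is
prescribed: it is the system with the fewest members and, among those, the largest
union. That union is denoted by $\partial Y$. So the implication
2)$\Rightarrow$1) of \cite{Dot24b} is a special case of ours. The implication
1)$\Rightarrow$2), however, is false for the prescribed system.

\begin{expl}\label{ex_eight}
Let $X$ be a figure eight. It is a limit of thin pairs of pants, for which $c=3$.
Suppose that $X$ arises from a generalized cactoid $Y$ by $k$ identifications. Then
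$Y$ contains no surface, so it is a tree, $\partial Y=\emptyset$ and $k_0=0$. One
identification in a tree creates only one Jordan curve, so $k\ge2$. Hence
$c+k_0-2k<0$ and b) fails.

Giving every tree a non-empty boundary would not help. Trees are limits of spheres,
and the case $c=0$ forces their connectivity number to be zero. The system has to
be part of the data. For the figure eight we can take an interval $Y$ with
$\cC=\{Y\}$ and $k=k_0=2$.
\end{expl}

The discrepancy comes from \cite[Theorem 2.3, 3)]{Dot24b}, which fails for discs
collapsing to a segment. Such collapsed boundary components are all that is
missing. By Corollary~\ref{cor_compare}, the system in 2) can always be chosen to
consist of the components of $\partial Y$ and finitely many continua which meet
each block at most once.

The closest earlier work is the following. Whyburn determined the limits of spheres
and discs \cite{Why35}, and Dott those of closed surfaces \cite{Dot24a}. The proof
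in \cite{Dot24b} builds on both results. It doubles the surfaces, studies the
limits of their boundaries, and approximates generalized cactoids in several
stages. The monotone images of the sphere were found by Moore \cite{Moo25}, and
those of closed surfaces by Roberts and Steenrod \cite{RS38}. The introduction of
\cite{Dot24a} points to the latter paper and to a related conjecture of Young. For
length surfaces of finite area, Ntalampekos and Romney obtain monotone
parametrizations as limits of conformal ones \cite{NR23}.

From Dott's papers we keep the induction along essential curves and the count of
connectivity numbers under gluings. The simplification is that these operations are
applied to a single map instead of a converging sequence of spaces. We need neither
the results of \cite{Why35,Dot24a,Dot24b} nor the classification of monotone images
in \cite{RS38}. Apart from textbook facts, the only input is Moore's decomposition
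theorem (Theorem~\ref{trm_moore}).

Section~\ref{sec_pre} collects these facts and some elementary lemmas.
Section~\ref{sec_lim} proves the ``only if'' part of Theorem~\ref{trm_mono} and the
implication 1)$\Rightarrow$2). Section~\ref{sec_appr} proves the two converses.

\section{Preliminaries}\label{sec_pre}
\subsection{Length Spaces}
We refer to \cite{BBI01} for length spaces and Gromov-Hausdorff convergence.
Compact length spaces are geodesic Peano spaces. A convergent sequence of compact
spaces can be realized as a Hausdorff convergent sequence in one compact metric
space \cite[\S6]{Gro81}.

The next lemma lets us ignore metrics while cutting.

\begin{lem}\label{lem_lift}
Let $p\colon Y\to X$ be a 2-point identification from a continuum onto a length
space. Then the topology of $Y$ is induced by a length metric for which $p$ is a
metric 2-point identification.
\end{lem}
\begin{proof}
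Let $z=p(a)=p(b)$ be the glued point. Define $d_Y(y,y')$ as the infimum of the
lengths of $p\circ\sigma$ over all paths $\sigma$ from $y$ to $y'$. For small
$r>0$ the preimage of the ball $B(z,r)$ splits into disjoint open neighbourhoods of
$a$ and $b$. Thus $d_Y(a,b)\ge r$. Since $d_Y(y,y')\ge d(p(y),p(y'))$, it follows
that $d_Y$ separates points.

A path which meets $z$ at most in an endpoint lifts to $Y$. So if $y$ is close to a
given point $y_0$, a geodesic from $p(y)$ to $p(y_0)$ lifts to a path from $y$ to
$y_0$, and $d_Y(y,y_0)=d(p(y),p(y_0))$. As $Y$ is connected and compact, $d_Y$ is
finite and induces the topology. It is a length metric by construction. In
\eqref{eq_quot} the inequality $\le$ holds because $p$ is 1-Lipschitz. The
inequality $\ge$ holds because a geodesic of $X$ passes $z$ at most once and hence
lifts in at most two pieces.
\end{proof}

\subsection{Monotone Maps and Peano Spaces}
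Preimages of connected sets under monotone maps are connected, so compositions of
monotone maps are monotone. If $f$ is a continuous map between compact metrizable
spaces, collapsing each component of each fibre yields a compact metrizable
quotient \cite[Ch.~VIII]{Why42}. We use Moore's theorem in the following form.

\begin{trm}[{\cite{Moo25}, \cite[Theorem 1]{RS38}}]\label{trm_moore}
Let $M$ be a closed surface and $g\colon M\to T$ be monotone. If every fibre lies
in an open disc and has connected complement, then $T$ is homeomorphic to $M$.
\end{trm}

The following facts on a Peano space $X$ are in \cite[Ch.~IV]{Why42}. Every Jordan
curve lies in a block, and two blocks share at most one point. A block $T$ is a
continuum without cut points. Each component $U$ of $X\setminus T$ has exactly one
frontier point, and sending $U$ to this point defines a continuous retraction
$r_T\colon X\to T$.

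It follows that $r_T$ is monotone, and that an arc with both ends in $T$, or both
in $\overline U$, stays in that set. Moreover, for non-empty connected
$A\subset X$,
\begin{equation}\label{eq_retr}
r_T(A)=A\cap T\ \text{ if $A$ meets $T$},\qquad r_T(A)\text{ is a point otherwise.}
\end{equation}
In particular $r_T$ is constant on every other block. Note also that the blocks of
a wedge sum are those of its two summands.

\begin{lem}\label{lem_centre}
Given three distinct points in a Peano space $X$, there is a point or block $T$
such that no component of $X\setminus T$ contains two of them.
\end{lem}
\begin{proof}
Join two of the points by an arc, and join the third to this arc. We get arcs
$\alpha_1,\alpha_2,\alpha_3$, one possibly degenerate, which run from a point $m$
to the given points and are otherwise disjoint. Suppose that $T=\{m\}$ fails. Then
two of them, say $\alpha_1$ and $\alpha_2$, are joined by an arc avoiding $m$. So
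non-degenerate initial pieces of $\alpha_1$ and $\alpha_2$ lie on a Jordan curve,
and hence in a block $T$. For $i\ne j$ the arc $\alpha_i\cup\alpha_j$ meets $T$ in
more than one point. Its ends therefore do not lie in one component of
$X\setminus T$.
\end{proof}

\subsection{Generalized Cactoids}
We need only one property of boundary systems.

\begin{lem}\label{lem_union}
If finitely many admissible continua cover the boundary circles of all blocks, then
the components of their union form a boundary system.
\end{lem}
\begin{proof}
The intersection of such a component with a block is a finite union of points and
boundary circles, and it is connected by \eqref{eq_retr}.
\end{proof}

The following consequence serves only for the comparison with \cite{Dot24b}.

\begin{cor}\label{cor_compare}
If statement 2) of the Main Theorem holds, then it holds for a system consisting of
the components of $\partial Y$ and of continua which meet each block at most once.
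\end{cor}
\begin{proof}
Let $\cC'$ be the system of components of $\partial Y\cup\bigcup\cC$. By minimality
each component of $\partial Y$ contains a boundary circle, so it meets
$\bigcup\cC$. Hence $|\cC'|\le|\cC|$, and no boundary identification is lost. The
members of $\cC'$ which meet $\partial Y$ form a boundary system themselves. By the
extremal property of $\partial Y$ they are its components. The other members
contain no boundary circle.
\end{proof}

\subsection{Curves and Graphs in Compact Surfaces}
Let $S$ be a surface. We write $A^\circ$ for the interior of a subset relative to
$S$, so $A^\circ$ may meet $\partial S$. A \emph{cut} is a Jordan curve disjoint
from $\partial S$, or an arc which meets $\partial S$ exactly in its endpoints. A
\emph{patch} is a closed disc in $S$ bounded by a cut, or by a cut and an arc of
$\partial S$. A cut which bounds no patch is \emph{essential}. Every surface other
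than the sphere and the disc has a non-separating, hence essential, cut.

We use a standard consequence of the classification of surfaces (compare
\cite[Ch.~3]{MT01} and the change of coordinates principle in \cite[\S1.3]{FM12}).

\begin{lem}\label{lem_finite}
Let $G$ be a finite graph. Up to composition with homeomorphisms of $S$, there are
only finitely many embeddings $e\colon G\to S$ for which $e^{-1}(\partial S)$ is a
subgraph.
\end{lem}
\begin{proof}
Such embeddings are tame by the Schoenflies theorem. A regular neighbourhood of
$e(G)\cup\partial S$, together with $e$, is determined by finite data: the part of
$G$ on $\partial S$, cyclic orders and twists. The rest of $S$ consists of a bounded
number of surfaces of bounded connectivity number, attached along circles.
\end{proof}

Both directions of Theorem~\ref{trm_mono} rest on the next lemma. A set of vertices
of a triangulation is called \emph{connected} if it spans a connected subgraph of
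the 1-skeleton.

\begin{lem}\label{lem_label}
Let $f\colon S\to X$ be a monotone map onto a metric space, and let $\tau$ be a
triangulation of $S$ whose triangles have images of diameter at most $\eps$. Let
$\Gamma\subset X$ be a finite simple graph with edges of diameter at most $\eps$,
whose vertex set $W$ contains the images of the vertices of $\tau$. Then there are
a subdivision of $\tau$ with vertex set $V$ and a surjection $\phi\colon V\to W$
such that:
\begin{itemize}
\item[1)] $d(\phi(v),f(v))\le4\eps$ for all $v\in V$.
\item[2)] The fibres of $\phi$ are connected, and the fibres over adjacent vertices
of $\Gamma$ are joined by an edge.
\end{itemize}
\end{lem}
\begin{proof}
Divide each edge $e$ of $\Gamma$ into three closed arcs and let $A_e$ be the middle
one. For $w\in W$ let $A_w$ be the union of $w$ and the outer arcs containing it.
Given a subdivision of $\tau$ and one of these continua $A$, let $[A]$ consist of
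the vertices of all triangles meeting $f^{-1}(A)$. This set is connected because
$f$ is monotone. Take the subdivision so fine that disjoint continua give disjoint
sets $[A]$.

Put $\phi=w$ on $[A_w]$. For an edge $e=ww'$ the set $[A_e]$ meets $[A_w]$ and
$[A_{w'}]$ and none of the other sets. Choose a shortest edge path in $[A_e]$ from
$[A_w]$ to $[A_{w'}]$ and put $\phi=w$ on its inner vertices. Now 2) holds, 1)
holds with $2\eps$, and $\phi$ is defined at all vertices of $\tau$.

Extend $\phi$ along each edge of $\tau$ by repeatedly copying the value of a
neighbouring vertex on that edge. Then do the same inside each triangle of $\tau$.
This preserves 2), and each of the two rounds adds at most $\eps$ to the bound
in~1).
\end{proof}

\section{The Limit Spaces}\label{sec_lim}
In this section we show that a limit space is a monotone image, and then determine
the structure of monotone images.

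\subsection{Parametrization}
We tile the converging surfaces at all scales in a nested way. At each scale only
finitely many patterns occur, and matching them gives equicontinuous
parametrizations.

\begin{prop}\label{prop_param}
If length spaces $X_n$ homeomorphic to a surface $S$ converge to a compact space
$X$, then there is a monotone map $S\to X$.
\end{prop}
\begin{proof}
Realize the convergence in a compact metric space, rescaled to have diameter at
most 1. In this proof \emph{bounded} means bounded by a number which may depend on
the scale $j$ but not on $n$.

\emph{Step 1: A tree.} Fix $n$ and a triangulation $\tau$ of $X_n$ with triangles
of diameter at most $2^{-n}$. For $1\le j\le n$ choose a $2^{-j}$-dense set
$F_j\subset X_n$ of bounded cardinality, and let $F_{n+1}$ be the vertex set of
$\tau$. Starting from a point $\Gamma_0$, we build finite trees
$\Gamma_0\subset\dots\subset\Gamma_{n+1}=\Gamma$ with $F_j\subset\Gamma_j$. To get
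$\Gamma_{j+1}$, take the points of $F_{j+1}$ in turn. From each, follow a shortest
path to $\Gamma_j$ until it first meets the tree built so far, and add this arc. By
induction on the added arcs, each $y\in\Gamma_{j+1}$ is joined to $\Gamma_j$ inside
the tree by a path of length $d(y,\Gamma_j)\le2^{-j}$.

Subdivide $\Gamma$ into edges of length at most $2^{-n}$, with a vertex set
$W\supset F_{n+1}$. Let $1\le j\le n$. In the path metric of $\Gamma$ the subtree
$\Gamma_j$ is $2\cdot2^{-j}$-dense, and it consists of a bounded number of arcs of
length at most 1. So a bounded number of vertices is $4\cdot2^{-j}$-dense in this
metric. Assign each vertex to the nearest of them, breaking ties by a fixed order.
This partitions $W$ into vertex sets of subtrees. Let $\mathcal P_j$ be the common
refinement of the partitions for the scales $1,\dots,j$. Intersections of subtrees
are subtrees. Hence $\mathcal P_j$ has a bounded number of classes, each spanning a
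subtree of diameter at most $8\cdot2^{-j}$.

\emph{Step 2: Tiles.} Apply Lemma~\ref{lem_label} to the identity of $X_n$ with
$\eps=2^{-n}$. For $P\in\mathcal P_j$ the set $\phi^{-1}(P)$ is connected. We call
the union of the dual cells (closed barycentric stars) of its vertices a
\emph{$j$-tile}. Its diameter is at most
$8\cdot2^{-j}+10\cdot2^{-n}\le18\cdot2^{-j}$.

Let $G^n_j$ consist of $\partial X_n$ and the points lying in more than one
$j$-tile. This is a graph whose vertices have degree 2 or 3, and the $j$-tiles are
the closures of the components of its complement. Also
$G^n_1\subset\dots\subset G^n_n$. The exact sequence
$H_2(X_n,G^n_j)\to H_1(G^n_j)\to H_1(X_n)$ with coefficients in $\mathbb Z_2$ gives
\[
b_1(G^n_j)\le|\mathcal P_j|+b_1(S).
\]
A component of $G^n_j$ with first Betti number $b$ is a circle or a cubic graph
with $2b-2$ branch points. So for fixed $j$ only finitely many graphs $G^n_j$ occur
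up to homeomorphism. The sets $\partial X_n,G^n_1,\dots,G^n_{j-1}$ have no
endpoints, so they are unions of circle components and of arcs between branch
points of $G^n_j$. By Lemma~\ref{lem_finite} the tuples $(X_n,G^n_1,\dots,G^n_j)$
with $n\ge j$ have only finitely many homeomorphism types.

\emph{Step 3: The limit.} Pass to a diagonal subsequence and renumber, so that for
each $j$ this type is the same for all $n\ge j$. Choose homeomorphisms
$g_n\colon X_n\to X_{n+1}$ with $g_n(G^n_j)=G^{n+1}_j$ for $j\le n$. Choose a
homeomorphism $h_1\colon S\to X_1$ and put $h_{n+1}=g_n\circ h_n$. For $n\ge j$ the
preimages of the $j$-tiles under $h_n$ form a finite closed cover of $S$ which does
not depend on $n$. Its members containing a point $u$ form a neighbourhood of $u$,
on which $h_n$ stays within $18\cdot2^{-j}$ of $h_n(u)$. So the maps $h_n$ are
equicontinuous, and a subsequence converges uniformly to a continuous surjection
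$f\colon S\to X$.

Let $f(u)=f(v)$. Geodesics $\sigma_n\subset X_n$ from $h_n(u)$ to $h_n(v)$ shrink
to this point. A subsequence of the continua $h_n^{-1}(\sigma_n)$ Hausdorff
converges to a continuum which contains $u$ and $v$ and on which $f$ is constant.
Thus $f$ is monotone.
\end{proof}

\subsection{Regular Maps}
We first treat the maps for which no cutting is needed.

\begin{defi}
A monotone map on a surface $S$ is \emph{regular} if $S$ is a sphere or a disc, or
if every fibre lies in $D^\circ$ for some patch $D$.
\end{defi}

\begin{lem}\label{lem_moore}
Let $g\colon S\to T$ be regular, where $T$ has more than one point and no cut
point. Then $T$ is homeomorphic to $S$ or to the sphere. Each boundary circle of
$S$ is mapped to a point or onto a boundary circle of $T$, and
$\partial T\subset g(\partial S)$.
\end{lem}
\begin{proof}
If $S$ is a disc and $g$ is constant on $\partial S$, replace $S$ by the sphere
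$S/\partial S$. Then, for spheres and discs too, every fibre $L$ lies in $D^\circ$
for a patch $D$. The set $S\setminus L$ is connected because $T$ has no cut point.

The set $L\cap\partial S$ is empty or connected. Otherwise some $u\notin L$ lies
between two points $a,b\in L$ on the arc $D\cap\partial S$. Follow a path in
$S\setminus L$ from $u$ until it first meets the cut bounding $D$. This path
separates $a$ from $b$ in $D$, although $L$ is connected.

So $g$ maps the boundary circles monotonically onto disjoint Jordan curves. Attach
discs to these circles and curves to get a closed surface $\hat S$ and a space
$\hat T$. On a boundary circle $g$ has the form
$e^{i\theta}\mapsto e^{i\mu(\theta)}$, with $\mu$ non-decreasing and
$\mu(\theta+2\pi)=\mu(\theta)+2\pi$. Extend it over the attached disc by
$te^{i\theta}\mapsto te^{i((1-t)\theta+t\mu(\theta))}$, which is bijective on the
open disc. The resulting map $\hat S\to\hat T$ satisfies the hypotheses of
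Theorem~\ref{trm_moore}, since the union of a patch with an adjacent attached disc
is a disc. Hence $\hat T$ is homeomorphic to $\hat S$. Removing the attached open
discs gives the claim.
\end{proof}

\begin{prop}\label{prop_reg}
Let $f\colon S\to X$ be regular. Then $X$ is a generalized cactoid, the images of
the boundary circles of $S$ form a boundary system $\cC$, and $c(X,\cC)\le c(S)$.
\end{prop}
\begin{proof}
As a continuous image of $S$, the space $X$ is a Peano space. For a block $T$
consider the monotone map $g_T=r_T\circ f$. If $S$ is a sphere or a disc, every
$g_T$ is regular.

Otherwise choose for each $x\in X$ a patch $D_x$ with $f^{-1}(x)\subset D_x^\circ$,
and let $E_x$ be the continuum $S\setminus D_x^\circ$. Call $T$ \emph{small} if
$g_T$ is constant on some $E_x$. In this case $g_T$ factors through a regular map
on $S/E_x$, which is a sphere or a disc.

Suppose that $T$ is not small, and let $x\in T$. The set
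$r_T^{-1}(x)\setminus\{x\}$ is open and closed in $X\setminus\{x\}$. It does not
contain the connected set $f(E_x)\subset X\setminus\{x\}$, so
\[
f(E_x)\cap r_T^{-1}(x)=\emptyset.
\]
Thus $g_T^{-1}(x)\subset D_x^\circ$, and $g_T$ is regular. Any other block $T'$
lies in some $r_T^{-1}(x)$. It then misses $f(E_x)$ and is small by
\eqref{eq_retr}.

Lemma~\ref{lem_moore} now shows that all blocks are spheres or discs, except for at
most one which is homeomorphic to $S$. Together with \eqref{eq_retr} it also shows
that the members of $\cC$ are admissible and cover the boundary circles of all
blocks. They are disjoint because no fibre of $f$ meets two boundary circles.
Finally $c(X,\cC)\le|\cC|+\bar c(S)=c(S)$.
\end{proof}

\subsection{The General Case}
A fibre of a monotone map need not contain any arc. The next lemma provides a curve
to cut along nevertheless.

\begin{lem}\label{lem_squeeze}
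Let $f\colon S\to X$ be monotone but not regular. Then there is a monotone map
$f'\colon S\to X$ with $f'(\partial S)=f(\partial S)$ which is constant on an
essential cut.
\end{lem}
\begin{proof}
Let $K=f^{-1}(x)$ be a fibre which lies in the interior of no patch. Using dual
cells of fine triangulations, write $K$ as the intersection of connected
subsurfaces $N_1\supset N_2\supset\cdots$ such that $K\subset N_i^\circ$ and the
frontier of $N_i$ consists of finitely many disjoint cuts.

Each $N_i^\circ$ contains an essential cut $\gamma_i$. Indeed, if a frontier cut is
essential, push it into $N_i^\circ$. Otherwise the frontier cuts bound patches,
none of which contains $N_i$. These patches are then disjoint and their union is
$S\setminus N_i^\circ$. Since $S$ is not a sphere or a disc, it has a
non-separating cut, and an isotopy moves this cut off the patches.

Fix $i$ and apply Lemma~\ref{lem_finite} to the union of the frontier of $N_i$ with
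$\gamma_j$, for $j\ge i$. These cuts $\gamma_j$ fall into finitely many classes
under homeomorphisms which fix the frontier pointwise. Such a homeomorphism between
two of the cuts preserves $N_i^\circ$, so we may take it to be the identity outside
$N_i$. Passing to a diagonal subsequence of the cuts, we obtain homeomorphisms
$\psi_i$ of $S$, supported in $N_i$, with $\psi_i(\gamma_i)=\gamma_{i+1}$.

Put $h_i=\psi_{i-1}\circ\dots\circ\psi_1$ and $M_i=h_i^{-1}(N_i)$. The continua
$M_i$ decrease and contain $\gamma_1$. Their intersection $M$ is a continuum, which
meets $\partial S$ if and only if $K$ does. For $j\ge i$ we have $h_j=h_i$ outside
$M_i$. So the maps $h_i$ stabilize to a homeomorphism
$h\colon S\setminus M\to S\setminus K$, which extends to the one-point
compactifications $S/M\to S/K$. Define $f'=f\circ h$ outside $M$ and $f'=x$ on $M$.
\end{proof}

A \emph{presentation} of a space $X$ consists of a generalized cactoid $Y$, a
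boundary system $\cC$ and $k$ successive topological 2-point identifications leading
from $Y$ to $X$. If $k_0$ of them are boundary identifications, its \emph{cost} is
$c(Y,\cC)+2k-k_0$. Its \emph{trace} is the image of $\bigcup\cC$ in $X$.

\begin{trm}\label{trm_pres}
If $f\colon S\to X$ is monotone, then $X$ has a presentation of cost at most $c(S)$
whose trace contains $f(\partial S)$.
\end{trm}
\begin{proof}
We use induction on $c(S)$. By Proposition~\ref{prop_reg} and
Lemma~\ref{lem_squeeze} we may assume that $f$ maps an essential cut $\gamma$ to a
point $x$. Cut $S$ open along $\gamma$. If $\gamma$ is closed, fill the new
boundary circles with discs. Call the result $S'$, and call these discs, or the two
copies of the arc $\gamma$, the \emph{scars}. Then $f$ induces a map
$f'\colon S'\to X$ which sends the scars to $x$ and satisfies
$f'(\partial S')=f(\partial S)$.

Only the fibre over $x$ has changed. Each of its components contains a scar. For
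otherwise it would have a non-empty open and closed subset missing the scars, and
this would disconnect $f^{-1}(x)$. Collapsing the components of the fibres thus
gives $f'=p\circ q$, where $q\colon S'\to X'$ is monotone and $p\colon X'\to X$ is
either a homeomorphism or the identification of the images of the two scars.

Suppose that $S'$ is connected. If $\gamma$ is a one-sided Jordan curve, then
$c(S')=c(S)-1$, there is only one scar, and $p$ is a homeomorphism. If it is a
two-sided Jordan curve, then $c(S')=c(S)-2$, and $p$ adds at most 2 to the cost of
the presentation of $X'$ given by induction. If it is an arc, then $c(S')=c(S)-1$,
and $p$ adds at most 1 because the scars lie in $\partial S'$.

Suppose that $S'$ has two components $S_1$ and $S_2$. Then $X$ is a wedge sum of
$q(S_1)$ and $q(S_2)$. If $\gamma$ is closed, then $c(S_1)+c(S_2)=c(S)$ and neither
component is a sphere. If $\gamma$ is an arc, then $c(S_1)+c(S_2)=c(S)+1$ and both
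components have boundary without being discs, so $c(S_i)\ge2$. In both cases
$c(S_i)<c(S)$, and induction gives presentations of $q(S_i)$ starting at
$(Y_i,\cC_i)$.

Choose preimages $y_i\in Y_i$ of the wedge point, with $y_i\in\bigcup\cC_i$ if
$\gamma$ is an arc. Let $Y$ be the wedge sum of $Y_1$ and $Y_2$ at these points.
Lemma~\ref{lem_union} turns $\cC_1\cup\cC_2$ into a boundary system of $Y$, and two
members merge if $\gamma$ is an arc. Performing the identifications of both
presentations now presents $X$ with cost at most $c(S)$ and with the required
trace.
\end{proof}

\begin{proof}[Proof of the Main Theorem, 1)$\Rightarrow$2)]
Only finitely many surfaces have connectivity number $c$. So
Proposition~\ref{prop_param}, applied to a subsequence, gives a monotone map
$S\to X$ with $c(S)=c$. Theorem~\ref{trm_pres} gives a presentation of cost at most
$c$. Applying Lemma~\ref{lem_lift} to its identifications, from the last to the
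first, makes them metric and makes $Y$ geodesic.
\end{proof}

\section{Approximation of Generalized Cactoids}\label{sec_appr}
We first show that monotone images are limits. After that it suffices to find
monotone maps onto $\eps$-dense geodesic subsets of $X$.

\subsection{Approximation of Monotone Images}
The following proposition completes the proof of Theorem~\ref{trm_mono}. It starts
from the familiar approximation of a length space by graphs (see
\cite[\S7.5]{BBI01} and \cite{Cas92}).

\begin{prop}\label{prop_appr}
Let $f\colon S\to X$ be a monotone map from a surface onto a length space. Then $X$
is a limit of length spaces homeomorphic to $S$.
\end{prop}
\begin{proof}
Fix $\eps>0$ and a positive integer $m\ge\operatorname{diam}(X)/\eps$. Choose a
triangulation $\tau$ of $S$ whose triangles have images of diameter at most
$\eps/m$. The image $F$ of its vertex set is $\eps/m$-dense.

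Join any two points of $F$ at distance at most $3\eps$ by a geodesic. We can
arrange that the union $\Gamma$ of $F$ and these geodesics is a finite graph. To do
so, add them one at a time. Walking along a new geodesic, whenever we first meet an
earlier one, we follow the earlier one up to their last common point. This does not
change the length and is done at most once for each earlier geodesic.

Let $d_\Gamma$ be the path metric of $\Gamma$. Given $x,y\in F$, divide a geodesic
between them into $m$ equal parts and move the division points to nearest points of
$F$. This shows $d_\Gamma(x,y)\le d(x,y)+2\eps$. As $F$ is $2\eps$-dense in
$(\Gamma,d_\Gamma)$, we get $d_\Gamma\le d+10\eps$ on all of $\Gamma$.

Subdivide $\Gamma$ so that Lemma~\ref{lem_label} applies. Give each edge $uv$ of
the resulting triangulation of $S$ the length $d(\phi(u),\phi(v))+\eps/|V|$, which
is at most $10\eps$. The path metric $\rho$ of the 1-skeleton satisfies
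\[
d(\phi(u),\phi(v))\le\rho(u,v)\le d_\Gamma(\phi(u),\phi(v))+\eps
\qquad(u,v\in V).
\]
The first inequality is the triangle inequality. For the second, take a shortest
path in $\Gamma$ and a simple edge path from $u$ to $v$ which runs through the
fibres over its vertices in order.

Now make each triangle a round hemisphere whose equator is its boundary, with the
given edge lengths. This defines a length metric on $S$. A hemisphere offers no
shortcut between points of its equator, so the metric equals $\rho$ on $V$. The set
$V$ is $15\eps$-dense in $S$, and $\phi\colon V\to X$ changes distances by at most
$11\eps$ and has $\eps$-dense image. Letting $\eps\to0$ gives the claim.
\end{proof}

\subsection{Elementary Gluings}
Holes, tubes and bands can now be added without any metric estimates.

\begin{lem}\label{lem_glue}
Let $f\colon S\to Z$ be monotone, where $S$ is a surface or a disjoint union of two
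surfaces.
\begin{itemize}
\item[1)] For $a\in Z$ one can remove an open disc from $S$ so as to get a monotone
map $f'\colon S'\to Z$ with $f'(\partial S')=f(\partial S)\cup\{a\}$. Here
$\chi(S')=\chi(S)-1$.
\item[2)] Let $p\colon Z\to Z'$ identify two points $a,b$, with $Z'$ connected.
Then there are a surface $S'$ with $\chi(S')=\chi(S)-2$ and a monotone map
$f'\colon S'\to Z'$ with $f'(\partial S')=p(f(\partial S))$. If
$a,b\in f(\partial S)$, one can have $\chi(S')=\chi(S)-1$ instead.
\end{itemize}
\end{lem}
\begin{proof}
Take a disc or half-disc chart centred at a point of $f^{-1}(a)$, and precompose
$f$ with the radial map $t\mapsto\max\{0,2t-1\}$, $0\le t\le1$. Then $f$ is still
monotone, $f(\partial S)$ is unchanged, and $f=a$ on a patch. If
$a\in f(\partial S)$, the patch can be chosen to meet $\partial S$. For 2) do the
same for $b$.

For 1), remove a small open disc from the inside of the patch. For 2), remove such
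a disc from both patches and join the new circles by a tube. If
$a,b\in f(\partial S)$, we may instead join arcs of $\partial S$ in the two patches
by a band. Map the tube or band to $p(a)$, and use $p\circ f$ elsewhere. All fibres
remain connected.
\end{proof}

So a tube or a band raises the connectivity number of a surface by 2 or 1
respectively. Joining two surfaces by a tube adds their connectivity numbers, and
joining them by a band gives one less.

\subsection{Gluings of Generalized Cactoids}
Every finite subset of a generalized cactoid lies in a suitable monotone image.

\begin{prop}\label{prop_core}
Let $Y$ be a geodesic generalized cactoid with a boundary system $\cC$. Put
$B=\bigcup\cC$ and let $F\subset Y$ be finite and non-empty. Then there are a set
$Z$ with $F\subset Z\subset Y$ which is geodesic in the restricted metric, a
surface $S$ and a monotone map $f\colon S\to Z$ such that
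\[
c(S)\le c(Y,\cC)\qquad\text{and}\qquad F\cap B\subset f(\partial S).
\]
\end{prop}
\begin{proof}
We use induction on $|F|$. If $|F|\le2$, let $Z$ be a geodesic, possibly constant,
containing $F$. Let $f$ be a height function on the round sphere if
$\cC=\emptyset$, and on the round disc otherwise.

Let $|F|\ge3$, and apply Lemma~\ref{lem_centre} to three points of $F$ to get a
point or block $T$. Let $U_1,\dots,U_m$ be the components of $Y\setminus T$ which
meet $F$, and let $y_i$ be the frontier point of $U_i$. Then
$Y_i=U_i\cup\{y_i\}$ is a wedge summand of $Y$. It is therefore a geodesic
generalized cactoid, and the non-empty sets $C\cap Y_i$ with $C\in\cC$ form a
boundary system $\cC_i$. The set $F_i=(F\cap U_i)\cup\{y_i\}$ is smaller than $F$.
So induction gives monotone maps $f_i\colon S_i\to Z_i$ for $(Y_i,\cC_i,F_i)$. The
set $Z=T\cup Z_1\cup\dots\cup Z_m$ contains $F$. It is geodesic because every path
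leaving $U_i$ passes through $y_i$.

Start with the identity of $T$ if $T$ is a block, and with the constant map on the
sphere if $T$ is a point. In the second case put $\bar c(T)=0$. Whenever a member
of $\cC$ meets $T$ in a single point, add a hole over this point by
Lemma~\ref{lem_glue}. We get a monotone map $f_0\colon S_0\to T$ with
\[
f_0(\partial S_0)=B\cap T,\qquad
c(S_0)=\bar c(T)+|\{C\in\cC: C\cap T\ne\emptyset\}|.
\]
Now attach $S_1,\dots,S_m$ in turn over the points $y_i$, by a band if $y_i\in B$
and by a tube otherwise. This gives a monotone map $f\colon S\to Z$ with
$F\cap B\subset f(\partial S)$.

Step $i$ raises the connectivity number by at most $c(Y_i,\cC_i)$, and by at most
$c(Y_i,\cC_i)-1$ if $y_i\in B$. A member of $\cC$ which meets $Y_i$ either contains
$y_i$ or lies in $U_i$. So the increase is at most the sum of $\bar c$ over the
blocks of $Y_i$ plus the number of members lying in $U_i$. No block and no member
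is counted twice, and hence $c(S)\le c(Y,\cC)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, 2)$\Rightarrow$1)]
Let $\pi_i$ be the composition of the first $i$ identifications. Given $\eps>0$,
choose a finite $\eps$-dense set $F\subset Y$ which contains all fibres of $\pi_k$
with more than one point. Take $S\to Z$ from Proposition~\ref{prop_core}.

The two points glued in step $i$ lie in $\pi_{i-1}(F)$. By \eqref{eq_quot} and
induction, each $\pi_i(Z)$ is therefore geodesic in the restricted metric. For a
boundary identification the two points even lie in $\pi_{i-1}(F\cap B)$. Apply
Lemma~\ref{lem_glue} to each step, with a band for each boundary identification and
a tube otherwise. We obtain a monotone map onto $\pi_k(Z)$ from a surface of
connectivity number at most
\[
c(Y,\cC)+2k-k_0\le c.
\]
Adding holes makes this number equal to $c$. By Proposition~\ref{prop_appr} the
space $\pi_k(Z)$ is a limit of length surfaces of connectivity number $c$. It is
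$\eps$-dense in $X$ and $\eps$ was arbitrary, so $X$ is such a limit as well.
\end{proof}

\begin{thebibliography}{Dot24b}
\bibitem[BBI01]{BBI01} D.~Burago, Y.~Burago and S.~Ivanov.
\emph{A Course in Metric Geometry}. Amer. Math. Soc., 2001.
\bibitem[Cas92]{Cas92} M.~Cassorla. Approximating compact inner metric spaces by
surfaces. \emph{Indiana Univ. Math. J.} 41 (1992), 505--513.
\bibitem[Dot24a]{Dot24a} T.~Dott. Gromov-Hausdorff limits of closed surfaces.
\emph{Anal. Geom. Metr. Spaces} (2024), doi:10.1515/agms-2024-0003.
\bibitem[Dot24b]{Dot24b} T.~Dott. On the Gromov-Hausdorff limits of compact
surfaces with boundary. arXiv:2407.01642 (2024). All references are to the arXiv
version.
\bibitem[FM12]{FM12} B.~Farb and D.~Margalit.
\emph{A Primer on Mapping Class Groups}. Princeton Univ. Press, 2012.
\bibitem[FO95]{FO95} S.~C.~Ferry and B.~L.~Okun. Approximating topological metrics
by Riemannian metrics. \emph{Proc. Amer. Math. Soc.} 123 (1995), 1865--1872.
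\bibitem[Gro81]{Gro81} M.~Gromov. Groups of polynomial growth and expanding maps.
\emph{Publ. Math. IH\'ES} 53 (1981), 53--78.
\bibitem[MT01]{MT01} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}.
Johns Hopkins Univ. Press, 2001.
\bibitem[Moo25]{Moo25} R.~L.~Moore. Concerning upper semi-continuous collections of
continua. \emph{Trans. Amer. Math. Soc.} 27 (1925), 416--428.
\bibitem[NR23]{NR23} D.~Ntalampekos and M.~Romney. Polyhedral approximation of
metric surfaces and applications to uniformization. \emph{Duke Math. J.} 172
(2023), 1673--1734.
\bibitem[RS38]{RS38} J.~H.~Roberts and N.~E.~Steenrod. Monotone transformations of
two-dimensional manifolds. \emph{Ann. of Math.} 39 (1938), 851--862.
\bibitem[Why35]{Why35} G.~T.~Whyburn. On sequences and limiting sets.
\emph{Fund. Math.} 25 (1935), 408--426.
\bibitem[Why42]{Why42} G.~T.~Whyburn. \emph{Analytic Topology}.
Amer. Math. Soc., 1942.
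\end{thebibliography}
\end{document}
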